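\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\pt}{p_{\rm T}}
\newcommand{\Nch}{N_{\rm ch}}
\newcommand{\Nts}{N_{\rm ch}^{\rm TS}}

\title{Optimal training-free prediction of transverse spherocity from flow vectors in heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Machine-learning regressions predict the transverse spherocity $S_0$ of a heavy-ion collision from a few event-level observables, at best with a reported mean absolute error of 0.046. We replace the regression by explicit formulas in the first $K$ even $\pt$-weighted flow vectors and prove bounds on their errors. For $K=10$ the error is below 0.045 in every possible event. The smallest worst-case error attainable from these inputs is asymptotically $\pi^2\beta/(16K)$, where $\beta$ is Bernstein's constant. For a large number $N$ of independently emitted particles with small anisotropy, our mean squared error in $\sqrt{S_0}$ is at most $(\kappa/N)\sum_{k>K}2/(4k^2-1)^2$, with $\kappa=\langle\pt^2\rangle/\langle\pt\rangle^2$. When flow dominates the statistical fluctuations, no regression on equally many additive inputs of finite resolution does better, even if the inputs are learned. In that regime, for $\kappa=3/2$, one and two flow vectors give errors at least 2.6 and 5.4 times smaller than any regression on multiplicity, transverse-side multiplicity, mean $\pt$ and $q_2$. We also obtain the spherocity distribution with its leading finite-multiplicity fluctuations.
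\end{abstract}

\section{Introduction}

Studies of the quark-gluon plasma sort heavy-ion collisions by centrality, which reflects the impact parameter $b$, and by event shape. Transverse spherocity $S_0$ is an event shape that runs from 0 for pencil-like events to 1 for isotropic ones. It can be computed from the full list of tracks. The problem considered here is how well it can be predicted from a few event-level observables, and which observables should be used.

Mishra, Mallick, Tripathy, Deb and Sahoo~\cite{Mishra,Mallick} predicted $b$ and $S_0$ with boosted decision trees. Their inputs were the charged multiplicity $\Nch$, the transverse-side multiplicity $\Nts$ and the mean $\pt$. For $S_0$ they reached a mean absolute error (MAE) of 0.055 in simulated Pb-Pb collisions. Ashraf, Nigmatkulov and Singh~\cite{Ashraf} recently used $\Nch$ and the reduced flow vector $q_2=|\sum_i e^{2i\phi_i}|/\sqrt{\Nch}$. In three Au-Au generators this lowered the MAE from 0.054--0.062 to 0.046--0.051, the best values known to us. They found that the inputs matter more than the regression method. On the analytic side, Choudhury and Nandy~\cite{CN} used the Fourier series of $|\sin x|$ to express $S_0$ through the even flow harmonics, for equal particle weights and infinite multiplicity. These works give neither an error guarantee nor a limit on what other inputs could achieve.

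In the present work we apply the same Fourier series to single events and obtain both. Theorem~\ref{th:worst} holds for every event and so needs no event generator. Theorems~\ref{th:upper} and~\ref{th:lower} concern independent emission of particles or clusters at large multiplicity. They compare our predictor with all regressions on the inputs above, and with all networks that sum learned features over particles~\cite{Zaheer,EFN}. All results are analytic. We do not improve the prediction of $b$.

\section{Results and Discussions}

For an event with transverse momenta $p_i$ and azimuths $\phi_i$, the target is
\begin{equation}
R=\sqrt{S_0}=\min_\theta W(\theta),\qquad
W(\theta)=\frac{\pi}{2}\,\frac{\sum_i p_i|\sin(\phi_i-\theta)|}{\sum_i p_i}.
\end{equation}
The inputs are the first $K\ge1$ of the $\pt$-weighted even flow vectors, familiar from flow analysis~\cite{PV}:
\begin{equation}
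z_k=\frac{\sum_i p_i e^{2ik\phi_i}}{\sum_i p_i}.
\end{equation}
We have $\frac\pi2|\sin x|=1-\sum_{k\ge1}a_k\cos2kx$, where $a_k=2/(4k^2-1)$ and $\sum_{k>K}a_k=1/(2K+1)$. Hence, in every event,
\begin{equation}
R=1-\Lambda(z),\qquad \Lambda(x)=\max_\theta\sum_{k\ge1}a_k\re\big(x_ke^{-2ik\theta}\big).
\end{equation}
The function $\Lambda$ is positively homogeneous and satisfies
\begin{equation}
|\Lambda(x)-\Lambda(y)|\le\sum_k a_k|x_k-y_k|.
\label{eq:lip}
\end{equation}

The unknown higher harmonics can be dropped, replaced by noise, or averaged over. This gives three predictors:
\begin{equation}
\begin{gathered}
R_K=1-\Lambda(z_1,\dots,z_K,0,0,\dots),\\
\widetilde R_K=1-\Lambda(z_1,\dots,z_K,s_{K+1}\xi_{K+1},s_{K+2}\xi_{K+2},\dots),\qquad
\widehat R_K=\E_\xi\widetilde R_K .
\end{gathered}
\end{equation}
The $\xi_k$ are independent circular complex Gaussians with $\E|\xi_k|^2=1$. The numbers $s_k^2=\E|z_k|^2$ are two-particle correlations of the event class, so no simulated labels are needed. The simplest case is $R_1=1-\frac23|z_1|$.

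We write $\Delta(F)=[\E(R-F)^2]^{1/2}$ for the error of a predictor $F$. By Eq.~\eqref{eq:lip}, every sample of events satisfies $\Delta(R_K)\le\sum_{k>K}a_ks_k$. Our first result bounds the error in each single event.

\paragraph{Arbitrary events.}
Let $\epsilon_K$ be the error of the best uniform approximation of $t$ on $[0,1]$ by a polynomial of degree $K$ in $t^2$. Bernstein~\cite{Bernstein} proved that $2K\epsilon_K$ tends to a constant $\beta$, whose value is $0.2801\ldots$~\cite{VC}.

\begin{theorem}\label{th:worst}
(a) In every event,
\begin{equation}
|S_0-R_K^2|\le\frac{\pi}{4}\left(\frac{2K+5}{2K+3}\right)^2\frac{1}{2K+1-1/\pi}.
\label{eq:worst}
\end{equation}
(b) As $K\to\infty$,
\[
\inf_F\ \sup_{\rm events}|S_0-F(z_1,\dots,z_K)|=(1+o(1))\,\frac{\pi^2\beta}{16K}.
\]
This remains true if $F$ also receives $\Nch$ and the mean $\pt$.
\end{theorem}

For $K=10$ the right side of Eq.~\eqref{eq:worst} is below 0.045. The \emph{largest} error of $R_{10}^2$, at any multiplicity and in any generator, is thus smaller than the minimum-bias \emph{mean} errors of Refs.~\cite{Mallick,Ashraf}. This uses more inputs than those works. A comparison with equally many inputs follows in Table~\ref{tab}.

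\begin{proof}
Put $t=|\sin x|$. Let $f(x)$ be a polynomial of degree at most $K$ in $t^2$, that is, a combination of $\cos2kx$ with $0\le k\le K$. Suppose that
\begin{equation}
\big|\tfrac\pi2t-f\big|\le d\,(1+c-t),\qquad 0<d<\tfrac\pi2,\quad c\ge0.
\label{eq:weighted}
\end{equation}
Then $W_f(\theta)=\sum_ip_if(\phi_i-\theta)/\sum_ip_i$ is determined by $z_1,\dots,z_K$, and it lies between $W\pm d(1+c-2W/\pi)$. Both bounds increase with $W$. So $R_f=\min W_f$ satisfies $|R-R_f|\le y$ with $y=d(1+c-2R/\pi)$, and
\begin{equation}
|S_0-R_f^2|\le y(2R+y)=y\Big[\pi(1+c)-y\Big(\frac\pi d-1\Big)\Big]\le\frac{\pi(1+c)^2}{4(1/d-1/\pi)}.
\label{eq:square}
\end{equation}

(a) Let $f$ be the Fourier sum of order $K$, and put $d=1/(2K+1)$ and $c=2/(2K+3)$. The remainder $|\sum_{k>K}a_k\cos2kx|$ is at most $d$. By summation by parts it is also at most $a_{K+1}/t=dc/t$. Since $\min(1,c/t)\le1+c-t$ on $[0,1]$, Eq.~\eqref{eq:weighted} holds, and Eq.~\eqref{eq:square} is the claim.

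(b) For the upper bound put $L=\lfloor\sqrt K\rfloor$ and $\chi=(1-t^2)^L$. Take $f=\chi f_1+(1-\chi)f_2$, where $f_1$ is the best uniform approximation of $\frac\pi2t$ and $f_2$ is its Fourier sum, both of order $K-L$. Since $1-\chi\le Lt^2$,
\[
\big|\tfrac\pi2t-f\big|\le\tfrac\pi2\epsilon_{K-L}\,\chi+La_{K-L+1}.
\]
The last term is $O(K^{-3/2})$, and $\chi\le1-t+o(1)$ uniformly in $t$. Thus Eq.~\eqref{eq:weighted} holds with $d=\frac\pi2\epsilon_{K-L}\sim\pi\beta/(4K)$ and $c\to0$. Equation~\eqref{eq:square} gives the upper bound.

For the lower bound, take the divided difference in $t^2$ on the $K+2$ alternation points of the best approximation of degree $K$. Its positive and negative parts, normalized, are finitely supported probability measures $\mu_\pm$ on $[0,1]$. They give equal averages to $t^2,\dots,t^{2K}$, and their means satisfy $A_+-A_-=2\epsilon_K$. Integrating Eq.~\eqref{eq:weighted}, with the $f$ just constructed, gives $\pi\epsilon_K\le d(2+2c-A_+-A_-)$. As $d\sim\frac\pi2\epsilon_K$, it follows that $A_\pm\to0$.

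Fix $\delta\in(0,1)$ and put $w=(1-\delta)/2$. We build one event from each of $\mu_\pm$. It has momentum fraction $\delta$ at $\phi=0$ and fraction $w$ at $\phi=\pi/2$. The remaining fraction $w$ is shared equally between $\arcsin t$ and $-\arcsin t$, with $t$ weighted by $\mu_\pm$. The two events have the same $z_1,\dots,z_K$. By symmetry it suffices to take $0\le\theta\le\pi/2$, where, writing $A=A_\pm$,
\begin{align*}
\tfrac2\pi W(\theta)&=\delta\sin\theta+w\cos\theta+w\int\max\big(t\cos\theta,\sqrt{1-t^2}\sin\theta\big)\,d\mu_\pm\\
&\ge\delta\sin\theta+w\cos\theta+w\max\big(A\cos\theta,(1-A)\sin\theta\big).
\end{align*}
At $\theta=0$ both sides equal $w(1+A)$. With the first entry of the maximum, the right side is at least $w(1+A)$ for $\theta\le\theta_1=2\arctan\delta$. With the second entry it is concave on $[\theta_1,\pi/2]$, and it exceeds $w(1+A)$ at both ends once $A$ is small.

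So for large $K$ the minimum is at $\theta=0$ and $S_0=\frac{\pi^2}{4}w^2(1+A_\pm)^2$. The two values differ by at least $\pi^2w^2\epsilon_K$, and any $F$ misses one of them by at least half of that. Letting $\delta\to0$ gives the lower bound. Collinear splitting and rescaling make $\Nch$ and the mean $\pt$ equal in the two events without changing $S_0$ or $z_k$.
\end{proof}

\paragraph{Events with many particles.}
Typical errors are much smaller than the worst case. To compute them, let an event consist of $n$ independent sources $X_j$ with common law $P$, rotated as a whole by a uniform random angle $\Psi$. A source is one particle or a cluster, such as a decay or a jet. It contains a bounded number of particles, with $\pt$ in a fixed interval $[p_{\min},p_{\max}]$, where $p_{\min}>0$. The average $P_0$ of $P$ over rotations is fixed. The law $P$ may depend on $n$, subject to
\[
|dP/dP_0-1|\le\gamma<1 .
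\]
For example, $dN/d\phi\propto1+2v_2\cos2\phi$ has $\gamma=2v_2$.

Let $u_k(X)$ be $\sum_{i\in X}p_ie^{2ik\phi_i}$ divided by the mean total $\pt$ of a source, so that $\E u_0=1$. Define
\begin{equation}
V_k=\E_Pu_k,\qquad \kappa_k=\E_{P_0}|u_k|^2,\qquad \sigma_K^2=\frac12\sum_{k>K}a_k^2\kappa_k .
\end{equation}
Thus $V_k$ is the weighted flow coefficient of order $2k$. We assume $\kappa_1>0$ and $V_k=0$ for $k>K$. For single-particle sources, $n=\Nch$ and $\kappa_k=\kappa=\langle\pt^2\rangle/\langle\pt\rangle^2$.

We let $n\to\infty$ at fixed $K$ in two regimes.
\begin{itemize}
\item[(W)] \emph{Weak anisotropy}: $\gamma\to0$ at any rate. This includes the absence of flow, and flow of any size relative to the statistical fluctuations $n^{-1/2}$.
\item[(F)] \emph{Flow dominance}: $D(\theta)=\sum_ka_k\re(V_ke^{-2ik\theta})$ is largest at $\theta=0$, and $\sqrt n\,[D(0)-D(\theta)]\to\infty$ uniformly for $\theta$ bounded away from $\pi\mathbb Z$. For pure elliptic flow this means $\sqrt n\,V_1\to\infty$. Here $\gamma$ may stay fixed.
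\end{itemize}
When both hold, one may put $\gamma=0$ in the bounds below.

\begin{theorem}\label{th:upper}
(a) The limit $\limsup n\Delta(\widehat R_K)^2$ is at most $\sigma_K^2$ in regime (W), and at most $(1+\gamma)\sigma_K^2$ in regime (F).

(b) In regime (W), $\sup_r|\Pr(R\le r)-\Pr(\widetilde R_K\le r)|\to0$. The same holds with $\widetilde R_K$ replaced by
\begin{equation}
1-\max_\theta\sum_{k\ge1}a_k\re\Big[\big(V_k+\sqrt{\kappa_k/n}\;\xi_k\big)e^{-2ik\theta}\Big].
\label{eq:law}
\end{equation}
Both parts remain true if the predictors use $s_k^2=\kappa_k/n$.
\end{theorem}

To describe the competitors, call $\sum_jg(X_j)$ an \emph{additive input} if $g$ is a real function of one source in the laboratory frame, bounded uniformly in $n$. The function $g$ may depend on $n$ and $P$, so it may be learned. Examples are multiplicities, histogram bins and the latent variables of Refs.~\cite{Zaheer,EFN}.

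An exact real sum can encode a whole event in its digits, so some regularity is needed~\cite{Wagstaff}. We say that an input has \emph{finite resolution} if it is read with an independent Gaussian error of size $\rho\sqrt n$, where $\rho>0$ is fixed but arbitrarily small. Our predictors use $\sum_i p_i$ and $2K$ further additive inputs. Such errors move them by only $O(\rho/\sqrt n)$, if each $z_k$ is clipped to the unit disc.

\begin{theorem}\label{th:lower}
Let $F$ be any measurable function of the inputs below. It may depend on $n$ and $P$.

(a) Suppose that $a_k^2\kappa_k$ is nonincreasing, as it is for single-particle sources. Take a fixed number of additive inputs of finite resolution, all but at most $2K$ of them invariant under rotations. In regime (F),
\[
\liminf n\Delta(F)^2\ge(1-\gamma)\,\sigma_K^2 .
\]

(b) Let the sources be single particles whose $\pt$ has a density. Take as inputs the exact values of $\Nch$, the mean $\pt$, $q_2$ and $\Nts$, the number of particles between $60^\circ$ and $120^\circ$ in azimuth from the leading one. Then
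\[
\liminf n\Delta(F)^2\ge
\begin{cases}
(1-\gamma)(\kappa-1)\left(\dfrac{\pi^2}{8}-1\right)&\text{in regime (F)},\\[3mm]
\dfrac{2\pi(\kappa-1)}{9(32+\pi)}&\text{in regime (W)}.
\end{cases}
\]
\end{theorem}

Where both regimes hold, Theorems~\ref{th:upper}(a) and~\ref{th:lower}(a) match, including the constant. The weighted flow vectors are then optimal inputs, and $\widehat R_K$ is an optimal way to use them.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Predictor & Inputs & (W) and (F) & all of (W)\\
\hline
any regression & $\Nch$, $\Nts$, mean $\pt$, $q_2$ & $\ge0.341$ & $\ge0.099$\\
$\widehat R_1$ & $\Nch$, $|z_1|$ & $\le0.132$ & $\le0.132$\\
$\widehat R_2$ & $\Nch$, $z_1$, $z_2$ & $\le0.063$ & $\le0.063$\\
$\widehat R_3$ & $\Nch$, $z_1$, $z_2$, $z_3$ & $\le0.038$ & $\le0.038$\\
\hline
\end{tabular}
\caption{Asymptotic bounds on $\sqrt{\Nch}\,\Delta$ from Theorems~\ref{th:upper} and~\ref{th:lower}, for single-particle sources and $s_k^2=\kappa/\Nch$. The illustrative value $\kappa=3/2$ is that of a spectrum $\pt e^{-\pt/T}$.}
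\label{tab}
\end{table}

Table~\ref{tab} compares our predictors with the inputs of Refs.~\cite{Mishra,Mallick,Ashraf} taken together. Like the regression of Ref.~\cite{Ashraf}, $\widehat R_1$ uses two numbers per event. In regimes (W) and (F) together, its error is at least 2.6 times smaller than that of any regression on the earlier inputs. For $\widehat R_2$ the factor is at least 5.4. At a fixed $v_2=0.1$, so that $\gamma=0.2$, these factors are still 2.1 and 4.4. Throughout regime (W), even without flow, $\widehat R_2$ is strictly better whenever $\kappa\ge1.15$. The earlier inputs lose accuracy because they do not record which directions received the harder particles.

Equation~\eqref{eq:law} adds finite multiplicity and clusters to the relation of Ref.~\cite{CN}, which corresponds to $\xi=0$. An ideal least-squares regression cannot reproduce this distribution, since its variance falls short of the true one by its mean squared error. By Theorem~\ref{th:lower}(b), that deficit survives unlimited training data. In contrast, $\widetilde R_K$ gives asymptotically correct percentiles, which define the spherocity classes. We make no claim about relative accuracy in the far tail.

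\paragraph{Derivation of the upper bounds.}
We use the Gaussian approximation of flow vectors~\cite{VZ} in a form that is uniform in the flow strength. Condition on $\Psi$ and absorb the rotation into $P$, so that in regime (F) the maximum of $D$ is at $\Psi$. Put
\[
\zeta_k=n^{-1/2}\sum_j(u_k-V_ku_0)(X_j).
\]
Then $\sqrt n(z_k-V_k)=\zeta_k/\bar u_0$, where the event average $\bar u_0$ has mean 1 and is bounded below by a positive constant. The summands are bounded, so fourth moments give $\sqrt n(z_k-V_k)=\zeta_k+O(n^{-1/2})$ in $L^2$, uniformly in $k$.

Let $T=\sum_jg(X_j)$ be any vector of additive inputs. It suffices to prove each bound along subsequences on which all the covariances converge. There the central limit theorem gives a centered jointly Gaussian limit $(Z,G)$ for $(\zeta,(T-\E T)/\sqrt n)$. By Skorokhod's representation and the fourth moments, we may take each coordinate to converge in $L^2$. Since $\sum a_k<\infty$, Eq.~\eqref{eq:lip} gives
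\begin{equation}
\sqrt n(1-R)=Y_n+o(1)\ \text{ in }L^2,\qquad Y_n=\Lambda(\sqrt nV+Z).
\label{eq:gauss}
\end{equation}
In regime (F) the angle that maximizes $Y_n$ tends to $\Psi$ modulo $\pi$. Also $|Y_n-\sqrt n\Lambda(V)|\le\sum a_k|Z_k|$. Hence, by dominated convergence,
\begin{equation}
Y_n-\sqrt n\Lambda(V)\to H=\sum_{k\ge1}a_k\re(Z_ke^{-2ik\Psi})\quad\text{in }L^2 .
\label{eq:linear}
\end{equation}
Rotation invariance makes the functions $\re u_k$ and $\im u_k$, $k\ge1$, mutually orthogonal in $L^2(P_0)$, with squared norms $\kappa_k/2$. They are also orthogonal to every rotation-invariant function. In particular $h_K=\sum_{k>K}a_k\re(u_ke^{-2ik\Psi})$ has squared norm $\sigma_K^2$.

\begin{lemma}\label{lem:convex}
Let $x$ be a standard Gaussian vector in $\mathbb R^2$, and let $\psi$ be continuous and periodic. Then $M(x)=\max_\theta[\psi(\theta)+x_1\cos2\theta+x_2\sin2\theta]$ has density at most $\sqrt{\pi/2}$ and variance at least $\pi/(32+\pi)$.
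\end{lemma}

\begin{proof}
$M$ is convex and $|\nabla M|=1$ almost everywhere. On any line, $M$ has at most two monotone pieces. For an interval $I$ and a unit vector $e$, it follows that $\E[1_I(M)|e\cdot\nabla M|]\le2|I|/\sqrt{2\pi}$. The average of $|e\cdot\nabla M|$ over $e$ is $2/\pi$, which gives the density bound.

Put $m=\E\nabla M$. Bessel's inequality for the orthonormal functions $x_1$, $x_2$, $(|x|^2-2)/2$ and Gaussian integration by parts give
\[
\Var M\ge|m|^2+\tfrac14\big(\E[x\cdot\nabla M]\big)^2 .
\]
Given $x$, draw $y$ from the standard Gaussian density multiplied by
\[
1+\frac{y\cdot(\nabla M(x)-m)}{|y|\,(1+|m|)}\ \ge0 .
\]
Averaging over $x$ shows that $y$ is again standard Gaussian. Convexity gives $M(y)\ge M(x)+(y-x)\cdot\nabla M(x)$. Taking expectations and using $\E|y|=\sqrt{\pi/2}$,
\[
\E[x\cdot\nabla M(x)]\ge\E[y\cdot\nabla M(x)]=\sqrt{\frac\pi2}\;\frac{1-|m|^2}{2(1+|m|)}=\sqrt{\frac\pi8}\,(1-|m|).
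\]
Therefore $\Var M\ge|m|^2+\frac\pi{32}(1-|m|)^2\ge\pi/(32+\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
In both regimes $ns_k^2$ is bounded uniformly in $n$ and $k>K$.

In regime (W), the $Z_k$ are independent circular Gaussians with $\E|Z_k|^2=\kappa_k$, and $ns_k^2\to\kappa_k$ for $k>K$. By Eq.~\eqref{eq:lip},
\[
\sqrt n(1-\widehat R_K)=\E[Y_n\mid Z_1,\dots,Z_K]+o(1)\quad\text{in }L^2 .
\]
Write the $Z_k$ with $k>K$ in terms of standard real Gaussians. In these variables $Y_n$ is a maximum of affine functions, each with squared gradient $\sigma_K^2$. The Gaussian Poincar\'e inequality, $\Var f\le\E|\nabla f|^2$~\cite{BLM}, bounds the conditional variance of $Y_n$ by $\sigma_K^2$. (Apply it to finitely many $k$ and pass to the limit with Eq.~\eqref{eq:lip}.) With Eq.~\eqref{eq:gauss} this proves (a) in regime (W).

In regime (F), the linearization \eqref{eq:linear} applies to $\widetilde R_K$ as well, and its $\xi$ terms average to zero. Thus $\sqrt n(\widehat R_K-R)\to\sum_{k>K}a_k\re(Z_ke^{-2ik\Psi})$ in $L^2$. The variance of this limit is $\lim\Var_Ph_K\le(1+\gamma)\sigma_K^2$.

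For (b), both $\sqrt n(1-R)$ and $\sqrt n(1-\widetilde R_K)$ lie within $o(1)$ in $L^2$ of a variable with the law of $Y_n$. The variable \eqref{eq:law} has exactly the law of $1-Y_n/\sqrt n$. Lemma~\ref{lem:convex}, applied to $Z_1$ with the other $Z_k$ fixed, bounds the density of $Y_n$ uniformly in $n$. So the differences of the distribution functions tend to zero uniformly.
\end{proof}

\paragraph{Derivation of the lower bounds.}
In case (b) of Theorem~\ref{th:lower}, we also condition on the leading particle $(p^*,\phi^*)$ and reveal it to $F$. The other particles are then independent, with law $P$ conditioned on $\pt<p^*$. With probability tending to one, $P(\pt>p^*)\le n^{-3/4}$. On this event the conditioning changes means by $o(n^{-1/2})$ and covariances by $o(1)$, so it does not affect the Gaussian limit. All four inputs are now functions of $T$ with
\[
g=(\pt,\cos2\phi,\sin2\phi,1_{\rm TS}),
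\]
where $1_{\rm TS}$ is the indicator of the transverse region. The bounds below hold for every sequence of such $(p^*,\phi^*)$, so they can be averaged over the leading particle.

The next lemma shows that an arbitrary, possibly discontinuous, $F$ gains nothing over the Gaussian limit.

\begin{lemma}\label{lem:transfer}
In both cases of Theorem~\ref{th:lower}, under the conditioning above, $n\Delta(F)^2\ge\E\Var(Y_n\mid G)-o(1)$.
\end{lemma}

\begin{proof}
Fix a small $\alpha>0$. Write the observed input as $T'+T''$, where $T'$ consists of the first $\lfloor\alpha n\rfloor$ sources and the read-out error, if there is one. Then $T''$ lies in a group $\Gamma$, which is the whole input space in case (a) and $\mathbb R^3\times\mathbb Z$ in case (b). We claim that the total variation distance satisfies
\begin{equation}
d_{\rm TV}(T'+y,\,T')\le C|y|/\sqrt n+o(1)\quad\text{uniformly in }y\in\Gamma .
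\label{eq:tv}
\end{equation}
In case (a) this follows from the Gaussian read-out error.

In case (b) we use the splitting method of local limit theorems. Work in the frame $\phi^*=0$. For large $n$, the one-particle law dominates a fixed multiple of $P_0$ restricted to $\pt$ below its median. For two such particles outside the transverse region, the first three components of the sum of $g$ have a density. The convolution of two bounded integrable densities is continuous. So the sum over sufficiently many such particles dominates a multiple of Lebesgue measure on as large a cube as we wish. Add one more particle, inside or outside the transverse region. We find that the sum over a block of fixed size is, with fixed positive probability, uniform on a translate of $[0,1]^3\times\{0,1\}$.

With probability $1-o(1)$, $T'$ therefore contains at least a constant times $n$ independent uniform summands of this kind. Their sum has independent unimodal coordinates, whose densities or point masses are $O(n^{-1/2})$. Shifting a unimodal law by $y$ changes it in total variation by at most $|y|$ times its maximum. This proves Eq.~\eqref{eq:tv}.

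Fix $L$ and $B$. For $x\in\mathbb C^L$, padded with zeros, define
\[
\ell(x,y)=\E_{T'}\min\Big\{\Big(\Lambda(\sqrt nV+x)-\sqrt n\,\big(1-F(T'+[\E T''+\sqrt n\,y])\big)\Big)^2,\;B^2\Big\},
\]
where $[\,\cdot\,]$ denotes the nearest point of $\Gamma$. By Eqs.~\eqref{eq:lip} and~\eqref{eq:tv}, $\ell$ is bounded, and Lipschitz up to an additive $o(1)$, with constants independent of $n$ and $F$. Weak convergence is uniform over such functions. If $\zeta''$ is the part of $\zeta$ from the remaining sources, then
\[
\E\,\ell\Big(\zeta''_{\le L},\frac{T''-\E T''}{\sqrt n}\Big)=\E\,\ell\big(\sqrt{1-\alpha}\,Z_{\le L},\sqrt{1-\alpha}\,G\big)+o(1).
\]
By Eq.~\eqref{eq:lip}, the square root of the left side is at most $\sqrt n\Delta(F)+O(\sqrt\alpha+1/L)+o(1)$. The right side is the truncated error of a randomized predictor that sees only $G$. Its target is within $O(\alpha+1/L)$ of $Y_n$ in $L^2$. Hence
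\[
\sqrt n\Delta(F)\ge\Big(\E\inf_c\E\big[\min\{(Y_n-c)^2,B^2\}\mid G\big]\Big)^{1/2}-O(\sqrt\alpha+1/L)-o(1).
\]
Given $G$, the vector $Z-\E[Z\mid G]$ has a fixed Gaussian law. So Eq.~\eqref{eq:lip} bounds the conditional fourth central moment of $Y_n$ uniformly in $n$ and $G$. The infimum therefore tends to $\Var(Y_n\mid G)$ uniformly as $B\to\infty$. Let $B,L\to\infty$ and $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Consider regime (F) first. By Lemma~\ref{lem:transfer} and Eq.~\eqref{eq:linear}, we need a lower bound on $\Var(H\mid G)$. Since $(H,G)$ is Gaussian,
\[
\Var(H\mid G)=\inf_\lambda\lim_n\Var_P\big(h_0-\Lambda(V)u_0-\lambda\cdot g\big)\ge(1-\gamma)\limsup_n d_n(\Psi)^2 .
\]
Here $d_n(\Psi)$ is the distance in $L^2(P_0)$ from $h_0$ to the span of the components of $g$ and of all rotation-invariant functions. The inequality uses $dP\ge(1-\gamma)\,dP_0$. Since $d_n$ is bounded, Fatou's lemma reduces the problem to bounding the average of $d_n^2$ over $\Psi$.

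For (a) we use the classical optimality argument for principal components~\cite{Fan}. Subtract from each component of $g$ its rotational average, and let $\Pi$ project onto the span of the results. The rank of $\Pi$ is at most $2K$, and $d_n^2=\|(1-\Pi)h_0\|^2$. Let $e_j$ run over the nonzero functions $\re u_k$ and $\im u_k$, normalized, and give each the weight $\omega_j=a_k^2\kappa_k/4$. Then
\[
\E_\Psi d_n^2=\sum_j\omega_j\big(1-\|\Pi e_j\|^2\big).
\]
Each $\|\Pi e_j\|^2$ is at most 1, and their sum is at most $2K$. So the right side is at least the sum of all but the $2K$ largest weights, which is $\sigma_K^2$.

For (b), $\pt$ and $\phi$ are independent under $P_0$, and $h_0=u_0\,r(\phi)$ with $r=1-\frac\pi2|\sin(\phi-\Psi)|$. The part $(u_0-1)r$ of $h_0$ is orthogonal to every function of $\pt$ alone and to every function of $\phi$ alone. Hence $d_n^2\ge\|(u_0-1)r\|^2=(\kappa-1)(\pi^2/8-1)$.

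In regime (W), split $u_1=e^{2i\phi}+(u_0-1)e^{2i\phi}$. Accordingly $Z_1=Z_1'+\sqrt{\kappa-1}\,\xi$, with $\xi$ a standard circular Gaussian. The same orthogonality and rotation invariance make $\xi$ independent of $Z_1'$, $G$ and all $Z_k$ with $k\ge2$. Given these variables, $Y_n=a_1\sqrt{(\kappa-1)/2}\;M$, with $M$ as in Lemma~\ref{lem:convex}. Further conditioning can only lower the mean conditional variance, so
\[
\E\Var(Y_n\mid G)\ge\frac29(\kappa-1)\frac{\pi}{32+\pi}.
\]
Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Summary}

Transverse spherocity can be predicted from $\pt$-weighted even flow vectors without training. Ten of them guarantee, in every event, an error below the best reported minimum-bias mean error of machine-learning regression. The optimal worst-case error with $K$ of them is asymptotically $\pi^2\beta/(16K)$. For independent particles with weak anisotropy and $\kappa\ge1.15$, two flow vectors outperform every regression on $\Nch$, $\Nts$, the mean $\pt$ and $q_2$. When flow also dominates the statistical fluctuations, no equally large set of additive inputs of finite resolution does better. The same construction gives the distribution of $S_0$.

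Theorems~\ref{th:upper} and~\ref{th:lower} are large-multiplicity statements for independent sources without even flow above order $2K$. They do not cover very peripheral events, for which Theorem~\ref{th:worst} still applies. The lower bound in Theorem~\ref{th:lower}(a) does not cover networks that first align each event with its own axis or that sum over pairs of particles. The gain at a given finite multiplicity in a particular event generator remains to be measured.

\end{document}
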